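# Directions of arbitrary automorphisms of hyperbolic totally disconnected groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bywaters proved that the directions of *inner* automorphisms of a hyperbolic totally disconnected locally compact group $G$ embed in its Gromov boundary and lie at mutual distance 2. We prove this for *all* automorphisms when $G$ is unimodular. In particular, $\operatorname{Aut}(G)$ then has flat rank at most 1. Without unimodularity, injectivity can fail only at boundary points with open stabiliser. It does fail: there are non-amenable hyperbolic groups whose automorphism groups have arbitrarily large flat rank. The proofs are local at one boundary point. They also apply to proper actions on hyperbolic spaces that are not cocompact, to WPD elements, and to rank one isometries of CAT(0) spaces.

## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact (t.d.l.c.) group. Automorphisms are bicontinuous, and elements of $G$ are regarded as inner automorphisms. The *scale* $s(\alpha)$ is the minimum of $[\alpha(U):\alpha(U)\cap U]$ over compact open subgroups $U$. A subgroup attaining the minimum is *tidy*.

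We recall the definitions of Baumgartner and Willis [BW2]. Two automorphisms $\alpha,\beta$ of scale greater than 1 are *asymptotic* if, for some $a,b\ge1$ and compact open subgroups $U,V$, the intersection $\alpha^{an}(U)\cap\beta^{bn}(V)$ has bounded index in both groups as $n\to\infty$. The equivalence classes are *directions*. We write $\partial\operatorname{Aut}(G)$ for the set of all directions and $\partial G$ for those of inner automorphisms. Put
$$\delta_+(\alpha,\beta)=\limsup_{n\to\infty}\ \min\left\{\frac{\log[\alpha^n(U):\alpha^n(U)\cap\beta^m(V)]}{n\log s(\alpha)}\ :\ m\ge0,\ s(\beta^m)\le s(\alpha^n)\right\}.$$
This number lies in $[0,1]$ and is independent of $U,V$. The sum $\delta(\alpha,\beta)=\delta_+(\alpha,\beta)+\delta_+(\beta,\alpha)$ is a pseudometric on directions, with values in $[0,2]$. The associated complete metric space is the *space of directions*.

A group of automorphisms is *flat* if its elements have a common tidy subgroup. Modulo the stabiliser of that subgroup it is free abelian. The *flat rank* of a group of automorphisms is the supremum of the ranks obtained in this way from its flat subgroups.

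The group $G$ is *hyperbolic* if it has a Gromov hyperbolic Cayley–Abels graph $\Gamma$. This is a connected locally finite graph on which $G$ acts vertex-transitively with compact open stabilisers.

### Previous results

Baumgartner, Möller and Willis [BMW] proved that the inner automorphisms of a hyperbolic group have flat rank at most 1. For other groups of automorphisms they obtained this bound assuming a hyperbolic orbit in the space of compact open subgroups. The strongest previous result on directions of hyperbolic groups known to me settled a conjecture of theirs.

**Theorem (Bywaters [By1, Theorem 4.1]).** *If $G$ is hyperbolic, taking attracting points defines an injection $\partial G\to\partial\Gamma$, and distinct elements of $\partial G$ are at distance 2.*

Directions have also been studied for semisimple groups and automorphism groups of regular trees [BW2], for Lie groups over local fields [GW], and for restricted Burger–Mozes groups [By2]. Reid [Re] described the scale, tidy subgroups and parabolic subgroups of a hyperbolic isometry in a proper action on a hyperbolic or CAT(0) space.

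Bywaters's theorem cannot be applied to an outer automorphism $\alpha$ by passing to $G\rtimes\langle\alpha\rangle$, because that group need not be hyperbolic.

### New results

For an automorphism $\alpha$ and a compact open subgroup $U$, put
$$U_\pm=\bigcap_{n\ge0}\alpha^{\pm n}(U),\qquad U_{++}=\bigcup_{n\ge0}\alpha^n(U_+).$$
We say that $\alpha$ **points to** a boundary point $\xi$ if $s(\alpha)>1$ and $U_{++}$ fixes $\xi$ for some tidy $U$.

We say that $\alpha$ and $\beta$ **share a ray** if there are $a,b\ge1$ and a compact open subgroup $K$ with
$$\alpha^{an}(K)=\beta^{bn}(K)\quad\text{for all }n\ge0.$$
Automorphisms of scale greater than 1 that share a ray are asymptotic.

**Theorem A.** *Let $G$ be hyperbolic. Every automorphism of scale greater than 1 points to a unique point of $\partial\Gamma$. This defines a map $\Xi:\partial\operatorname{Aut}(G)\to\partial\Gamma$ extending Bywaters's map, with the following properties.*

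1. *Directions with different images are at distance 2.*
2. *If $G_\xi$ is not open, any two automorphisms pointing to $\xi$ share a ray.*
3. *If $G$ is unimodular, then $\Xi$ is injective. Hence any two distinct directions of automorphisms are at distance 2, the space of directions of $\operatorname{Aut}(G)$ is discrete, and $\operatorname{Aut}(G)$ has flat rank at most 1.*

The next theorem shows that outer automorphisms contribute new directions and that unimodularity cannot be dropped.

**Theorem B.**

1. *There is a unimodular hyperbolic group $G$ with an automorphism whose direction is at distance 2 from every element of $\partial G$.*
2. *For every $\ell\ge2$ there is a non-amenable hyperbolic group $G$ such that $\operatorname{Aut}(G)$ has flat rank at least $\ell$ and a non-discrete space of directions.*

We also remove the hypothesis that $G$ is hyperbolic. Let $G$ act isometrically on a space with base point $o$. The action is *metrically proper* if each set $\{g:d(o,go)\le r\}$ is relatively compact. Adapting [BF], we call a loxodromic element $h$ *WPD* if for each $\varepsilon$ there is $n\ge0$ such that
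$$\{g: d(o,go)\le\varepsilon,\ d(h^no,gh^no)\le\varepsilon\}$$
is relatively compact. An isometry of a CAT(0) space has *rank one* if it has an axis that bounds no flat half-plane.

**Theorem C.** *Let a t.d.l.c. group $G$ act continuously by isometries on a geodesic space $X$.*

1. *Suppose $X$ is hyperbolic and the action is metrically proper. Then $\Xi:\partial\operatorname{Aut}(G)\to\partial X$ is defined as above and satisfies A(1) and A(2). If the fibre of $\Xi|_{\partial G}$ over $\xi$ has more than one element, then $G_\xi$ is open and contains no loxodromic element, and the fibre is isometric to $\partial G_\xi$.*
2. *Let $h\in G$ have $s(h)>1$. Suppose either that $X$ is hyperbolic and $h$ is a WPD loxodromic element, or that $X$ is proper CAT(0), the action is metrically proper and $h$ has rank one. Then the direction of $h$ is at distance 2 from every other element of $\partial G$. If also $s(h^{-1})>1$, it is at distance 2 from every other element of $\partial\operatorname{Aut}(G)$.*

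Part 1 applies to relatively hyperbolic groups acting on their augmented Cayley–Abels graphs [DMT]. Part 2 applies, for example, to automorphism groups of locally finite buildings with rank one isometries; see [CF].

The main idea is in Section 5. From a boundary point with non-open stabiliser we construct a family of compact open subgroups $K_r$, using Haar measure and the set of periodic elements. Every automorphism pointing to that point acts on the family, for large $r$, by rescaling $r$.

## 2. A local theorem

### Standard facts

The group $U_{++}$ is an $\alpha$-invariant increasing union of compact groups. It consists of the elements that lie in $\alpha^n(U)$ for all large $n$.

**(F1)** If $U$ is tidy, then $U=U_+U_-$. Also $s(\alpha^n)=s(\alpha)^n$ for $n\ge0$ [W1, W3].

**(F2)** If $s(\alpha)>1$ and $U$ is tidy, then $U_{++}$ is not relatively compact. Indeed, $\alpha^n(U)\subseteq U_{++}U$ by (F1), and $\alpha^n(U)$ meets at least $s(\alpha)^n$ left cosets of $U$.

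**(F3)** Intersecting $U$ with an open $\alpha$-invariant subgroup does not increase $[\alpha(U):\alpha(U)\cap U]$. So scales, asymptoticity and $\delta$ can be computed inside an open subgroup invariant under the automorphisms concerned.

**(F4)** An element is *periodic* if it lies in a compact subgroup. It then normalises a compact open subgroup, so it has scale 1 and lies in a compact open subgroup. Thus the set $\mathcal P$ of periodic elements is open. It is closed by a theorem of Willis [W2]. The powers of a non-periodic element eventually leave every compact set [HR, Theorem 9.1].

### The setting

Let $G$ act continuously by isometries on a metric space $X$ with base point $o$. Write
$$|x|=d(o,x),\qquad |g|=|go|,\qquad (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
The triangle inequality gives $(x|y)\ge|x|-d(x,y)$. Expanding the definition gives
$$(go\,|\,gx)+(g^{-1}o\,|\,x)=|g|. \tag{1}$$

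Let $\overline X$ be a metrisable space containing $X$ as a dense subset, to which the action extends continuously. For $g_i\in G$ we write $g_i\to\xi$ if $g_io\to\xi$. Call $\xi\in\overline X\setminus X$ **admissible** if it satisfies the following two conditions.

**(V)** If $x_i\in X$ and $x_i\to\xi$, then $|x_i|\to\infty$, and every sequence $y_i\in X$ with $(x_i|y_i)\to\infty$ converges to $\xi$.

**(P)** For every $r$ there is a neighbourhood $A$ of $\xi$ such that $\{g:|g|\le r,\ gA\cap A\ne\emptyset\}$ is relatively compact.

Condition (V) is in the spirit of Karlsson's hyperbolic boundary points [Ka]. By metrisability it implies:

**(V′)** For every neighbourhood $A$ of $\xi$ there are a neighbourhood $B\subseteq A$ and a number $R$ such that $(x|y)<R$ for all $x\in X\cap B$ and $y\in X\setminus A$.

Condition (P) is automatic for metrically proper actions. We do not assume that automorphisms of $G$ act on $X$ or $\overline X$.

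Call $h\in G$ **axial** for $\xi$ if $h^n\to\xi$ and $\xi$ is not a cluster point of $(h^{-n}o)_{n\ge0}$.

**Theorem D.** *Let $\xi$ be admissible, and put $N=G_\xi$.*

**(a)** *If $\alpha$ points to $\xi$, and $\beta$ has scale greater than 1 but does not point to $\xi$, then $\delta(\alpha,\beta)=2$.*

**(b)** *If $N$ is not open, any two automorphisms pointing to $\xi$ share a ray.*

**(c)** *If $h$ is axial for $\xi$, every element of $G$ pointing to $\xi$ shares a ray with $h$. If $s(h)>1$, then $h$ points to $\xi$.*

**(d)** *If no element is axial for $\xi$, the elements of $G$ pointing to $\xi$ are exactly the elements of $N$ of scale greater than 1. If there is one, then $N$ is open.*

In Sections 3–6 we fix an admissible point $\xi$. Its stabiliser $N$ is closed, and (P) gives
$$\{g\in N:|g|\le r\}\ \text{ is compact for every } r. \tag{2}$$

## 3. Dynamics at an admissible point

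For a compact subgroup $K$, let $x_K$ be a point of $Ko$ farthest from $o$. For $k\in K$ we have $d(ko,x_K)=|k^{-1}x_K|\le|x_K|$. Therefore
$$(ko\,|\,x_K)\ge|k|/2\qquad(k\in K). \tag{3}$$

**Lemma 1.**

1. *If $x_i\to\xi$ and $d(x_i,y_i)$ is bounded, then $y_i\to\xi$.*
2. *Suppose $k_i,l_i$ lie in a compact subgroup $K_i$, with $l_i\to\xi$ and $|k_i|\to\infty$. Then $k_i\to\xi$.*
3. *If $g_i\in N$ and $|g_i|\to\infty$, there are signs $\epsilon_i$ with $g_i^{\epsilon_i}\to\xi$. If the $g_i$ are periodic, then both $g_i\to\xi$ and $g_i^{-1}\to\xi$.*
4. *For each neighbourhood $A$ of $\xi$ there is $r$ such that every periodic $u\in N$ with $|u|>r$ maps $X\setminus A$ into $A$.*

*Proof.* Part 1 follows from (V) and $(x_i|y_i)\ge|x_i|-d(x_i,y_i)$.

For part 2, inequality (3) and (V) give first $x_{K_i}\to\xi$ and then $k_i\to\xi$.

For part 3, each $g_i$ is a homeomorphism fixing $\xi$. So we can choose $y_i\in X$ with $y_i\to\xi$ and $g_iy_i\to\xi$. By (1), one of $(g_io|g_iy_i)$ and $(g_i^{-1}o|y_i)$ is at least $|g_i|/2$. Now apply (V). The periodic case follows from part 2.

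For part 4, take $B,R$ from (V′). By part 3, $u^{\pm1}o\in B$ when $|u|$ is large. If then both $x$ and $ux$ lie outside $A$, identity (1) gives $|u|<2R$. ∎

Suppose $\alpha$ points to $\xi$, with $U$ tidy and $U_{++}\le N$. By (F2), (2) and Lemma 1(3), there are
$$u_n\in\alpha^n(U_+)\quad\text{with}\quad |u_n|\to\infty,\quad u_n\to\xi. \tag{4}$$

**Lemma 2.** *Let $g\in G$.*

1. *If $\xi$ is a cluster point of $(g^no)_{n\ge0}$, then $g\in N$, and $W_{++}\le N$ for every compact open subgroup $W$. Here $W_{++}$ is formed using $g$.*
2. *Suppose $g\in N$ is not periodic and neither $g$ nor $g^{-1}$ is axial. Then $\xi$ is a cluster point of both $(g^no)_{n\ge0}$ and $(g^{-n}o)_{n\ge0}$, and $N$ is open.*
3. *If $g$ points to $\xi$, then $g\in N$.*

*Proof.* For $w=g$ or $w\in W_{++}$, the distance $d(wg^no,g^no)=|g^{-n}wg^n|$ is bounded. Lemma 1(1) gives $w\xi=\xi$, proving part 1.

In part 2, $|g^n|\to\infty$ by (F4) and (2). Thus $g^{\epsilon_nn}\to\xi$ for suitable signs. If $\xi$ were not a cluster point of one half-orbit, the other would converge to $\xi$, and $g$ or $g^{-1}$ would be axial. So part 1 applies to both $g$ and $g^{-1}$. Hence $N$ contains $W=W_+W_-$ for any $W$ tidy for $g$.

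For part 3, take $u_n$ as in (4). The elements $gu_ng^{-1}$ lie in $U_{++}$, so they converge to $\xi$ by Lemma 1(3). By Lemma 1(1), $gu_n\to\xi$. Hence $g\xi=\xi$. ∎

**Lemma 3.** *Let $h$ be axial, and put $z_n=h^{-n}o$.*

1. *There is a neighbourhood $A$ of $\xi$ such that, for every $c$, the ball of radius $c$ about $z_n$ misses $A$ for all large $n$.*
2. *There is a compact set $\Omega\subseteq N$ such that every compact subgroup $K\le N$ satisfies $h^{-n}Kh^n\subseteq\Omega$ for all large $n$.*
3. *If some automorphism points to $\xi$, then conjugation by $h$ multiplies the Haar measure of $N$ by a factor greater than 1, and $s(h)>1$.*
4. *If $N$ is open, then $s(h^{-1})=1$.*

*Proof.* Note that $h\in N$ by Lemma 2(1).

For part 1, apply (V′) to a neighbourhood containing no $z_n$ with $n\ge0$. We obtain $A$ and $R$ such that $d(x,z_n)>|z_n|-R$ for all $x\in X\cap A$. This suffices because $|z_n|=|h^n|\to\infty$.

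For part 2, take $r$ from Lemma 1(4) for this $A$, and put $\Omega=\{g\in N:|g|\le r\}$. For $k\in K$, the periodic element $h^{-n}kh^n$ moves $z_n$ by $|k|$. For large $n$, uniformly in $k$, both $z_n$ and its image lie outside $A$. So $h^{-n}kh^n\in\Omega$.

For part 3, let $\alpha$ point to $\xi$, with $U$ tidy and $U_{++}\le N$. Let $W$ be a compact open subgroup of $N$, and let $\mu_N$ be left Haar measure. By (F2), $\mu_N(\alpha^j(U_+)W)\to\infty$. But for each $j$ we have $h^{-n}\alpha^j(U_+)Wh^n\subseteq\Omega^2$ for large $n$. So conjugation by $h$ strictly expands $\mu_N$. If $s(h)=1$, some compact open $V\le G$ would satisfy $h(V\cap N)h^{-1}\le V\cap N$, contradicting this expansion.

For part 4, choose $W\le N$ tidy for $h^{-1}$, using (F3). By part 2, the group $W_{++}$ formed using $h^{-1}$ lies in $\Omega$. Apply (F2). ∎

For hyperbolic isometries in proper actions, Lemmas 2(1) and 3 are close to results of Reid [Re, §§1.2–1.3].

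## 4. Separation: proof of Theorem D(a)

**Proposition 4.** *Let $\alpha,\beta$ have scale greater than 1, with tidy subgroups $U,V$ respectively. Suppose $U_{++}\le N$ and $V_{++}\not\le N$. Put $U_n=\alpha^n(U)$ and $V_m=\beta^m(V)$. Then $\bigcup_{n,m\ge0}(U_n\cap V_m)$ is relatively compact, and $\delta(\alpha,\beta)=2$.*

*Proof.* Take $u_n\in U_n$ as in (4). Choose $w\in V_{++}\setminus N$ and $m_0$ such that $w\in V_m$ for all $m\ge m_0$.

We claim that there are $n_0,r$ such that $|k|\le r$ whenever $k\in U_n\cap V_m$, $n\ge n_0$ and $m\ge m_0$. Otherwise there are $k_i\in U_{n_i}\cap V_{m_i}$ with $n_i\to\infty$, $m_i\ge m_0$ and $|k_i|\to\infty$. Lemma 1(2), applied in $U_{n_i}$, gives $k_i\to\xi$. Applied next in $V_{m_i}$, it gives $wk_i\to\xi$. Thus $w\xi=\xi$, a contradiction.

Take $A$ from (P) for this $r$. For all large $n$, we have $ku_no\in A$ for every $k\in U_n$ with $|k|\le r$, since a sequence of exceptions would contradict Lemma 1(2). This includes $k=1$, so all such $k$ satisfy $kA\cap A\ne\emptyset$. By (P), the groups $U_n\cap V_m$ with $n$ large and $m\ge m_0$ lie in one compact set. The remaining intersections lie in finitely many of the compact groups $U_n$ and $V_m$. This proves the first assertion.

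We finish with an index count like that in [By1]. The union meets only finitely many left cosets of $U$, say $c$. Hence $[U_n\cap V_m:U_n\cap V_m\cap U]\le c$, and
$$[U_n:U_n\cap V_m]\ge c^{-1}[U_n:U_n\cap U]\ge c^{-1}s(\alpha)^n\qquad(n,m\ge0).$$
So $\delta_+(\alpha,\beta)=1$. The same count with cosets of $V$ gives $\delta_+(\beta,\alpha)=1$. ∎

This proves D(a). Since $\delta$ vanishes on asymptotic pairs, it also shows that pointing to $\xi$ is independent of the tidy subgroup and depends only on the direction. By (4) and Lemma 1(3), an automorphism points to at most one admissible point.

## 5. Constructing a common ray: proof of Theorem D(b)

Assume that $N$ is not open and that $\alpha$ and $\beta$ point to $\xi$.

### Step 1. The periodic elements of $N$ form a unimodular group

Put $E=N\cap\mathcal P$. The modular function of $N$ is trivial on $E$. If $g\in N\setminus E$, then $g$ or $g^{-1}$ is axial by Lemma 2(2). The modular function is then nontrivial at $g$ by Lemma 3(3).

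Thus $E$ is the kernel of the modular function of $N$. It is a closed subgroup of $G$. It is open in $N$ by (F4), and hence unimodular. It is non-compact by (F2). Let $\mu$ be a Haar measure on $E$.

### Step 2. The group $E$ is invariant

For $g\in G$ define
$$S(g)=\{u\in E:gu\in\mathcal P\}.$$

**Lemma 5.** *If $Q\subseteq G\setminus N$ is compact, then $\bigcup_{g\in Q}S(g)$ is relatively compact.*

*Proof.* Otherwise, by (2), there are $g_i\in Q$ and $u_i\in S(g_i)$ with $|u_i|\to\infty$. By Lemma 1(3), $u_i^{\pm1}\to\xi$. Since $|g_i|$ is bounded, Lemma 1(1) gives $(g_iu_i)^{-1}\to\xi$. As $g_iu_i$ is periodic, Lemma 1(2) gives $g_iu_i\to\xi$.

Let $g\in Q$ be a cluster point of $(g_i)$. Then $g\xi$ is a cluster point of $(g_iu_io)$. So $g\xi=\xi$, a contradiction. ∎

Let $U$ be tidy for $\alpha$. We claim that
$$E=\{g\in G:gU_{++}\subseteq\mathcal P\}.$$
The inclusion $\subseteq$ holds because $U_{++}\le E$. Conversely, if $gU_{++}\subseteq\mathcal P$, then $g$ is periodic, and $g\in N$ by Lemma 5 and (F2).

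The right-hand side is $\alpha$-invariant, so $\alpha(E)=E$. Likewise $\beta(E)=E$.

### Step 3. A homogeneous function on $G/E$

For $\gamma\in\{\alpha,\beta\}$, let $\lambda_\gamma$ be the factor by which $\gamma$ multiplies $\mu$. Define
$$v(g)=\mu(S(g))\in[0,\infty].$$
For $u\in E$ we have $S(gu)=u^{-1}S(g)$. Since $\mathcal P$ is conjugation-invariant, we also have $S(ug)=S(g)u^{-1}$. By unimodularity, $v$ descends to an $E$-invariant function on $Y=G/E$. Since $S(\gamma(g))=\gamma(S(g))$,
$$v(\gamma y)=\lambda_\gamma v(y)\qquad(y\in Y). \tag{5}$$
Let $e\in Y$ be the identity coset. It is not isolated, since $E$ is not open in $G$.

*The function $v$ is finite and locally constant on $G\setminus N$.* Indeed, let $g\notin N$. By Lemma 5, one compact set $C\subseteq E$ contains $S(g')$ for all $g'$ near $g$. The indicator function of $\mathcal P$ is continuous by (F4). Compactness of $C$ therefore gives $S(g')=S(g)$ for $g'$ sufficiently near $g$.

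*Also $v(y)\to\infty=v(e)$ as $y\to e$.* Indeed, $E$ has compact subsets $C$ of arbitrarily large measure, and $gC\subseteq\mathcal P$ for all $g$ near 1 because $\mathcal P$ is open.

Let $D\subseteq Y$ be the image of a compact open subgroup of $G$. It is a compact open neighbourhood of $e$, and $D\cap(N/E)=\{e\}$. By the two properties just proved, the sets
$$B_r=\{y\in D:v(y)\ge r\}\qquad(r>0)$$
are compact and open. They decrease to $\{e\}$, so they form a neighbourhood base at $e$.

For large $r$, both $\gamma(B_r)$ and $\gamma^{-1}(B_{\lambda_\gamma r})$ lie in $D$. By (5), there is therefore $r_0$ such that
$$\gamma(B_r)=B_{\lambda_\gamma r}\qquad(r\ge r_0,\ \gamma\in\{\alpha,\beta\}). \tag{6}$$

### Step 4. The stabilisers of the sets $B_r$ are compact

Put $K_r=\{g\in G:gB_r=B_r\}$. This subgroup is open because $B_r$ is compact and open. By (6),
$$\gamma(K_r)=K_{\lambda_\gamma r}\qquad(r\ge r_0). \tag{7}$$

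We first show that $K_r\cap E$ is compact. Since $e$ is not isolated, there is $r'>r$ such that the compact set $B_r\setminus B_{r'}$ is nonempty. This set is invariant under $K_r\cap E$, because $E$ preserves $v$. Its image $Z$ under $gE\mapsto g\xi$ is thus a nonempty compact $(K_r\cap E)$-invariant subset of $\overline X\setminus\{\xi\}$.

Choose a closed neighbourhood $A$ of $\xi$ disjoint from $Z$. By Lemma 1(4), each $u\in E$ with $|u|$ large maps $X\setminus A$ into $A$. By density it maps $\overline X\setminus A$ into $A$, so it does not preserve $Z$. By (2), the closed group $K_r\cap E$ is compact.

All $K_r$-orbits in $Y$ are open, hence closed. So the orbit $K_re\subseteq B_r$ is compact. It is homeomorphic to $K_r/(K_r\cap E)$, and therefore $K_r$ is compact.

### Step 5. Comparing speeds

First, $\lambda_\alpha>1$. Since $U=U_+U_-$ is not contained in $N$, there is $g\in U_-\setminus N$. For $n\ge0$ we have $\alpha^n(g)\in U$, so
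$$\lambda_\alpha^nv(g)=v(\alpha^n(g))\ge\mu(U\cap E)>0.$$
As $v(g)$ is finite, $\lambda_\alpha\ge1$. If $\lambda_\alpha=1$, then (7) and Step 4 give $s(\alpha)=1$, a contradiction. Likewise $\lambda_\beta>1$.

Let $\Sigma=v(B_{r_0}\setminus\{e\})$, a nonempty subset of $[r_0,\infty)$. Its bounded subsets are finite, because $v$ is locally constant on each compact set $B_{r_0}\setminus B_r$. By (5) and (6), for $\sigma\ge r_0$ and $\gamma\in\{\alpha,\beta\}$,
$$\sigma\in\Sigma\iff\lambda_\gamma\sigma\in\Sigma.$$

Fix $\sigma\in\Sigma$. For each $n\ge0$ there is then $m(n)\ge0$ such that $\lambda_\alpha^n\lambda_\beta^{-m(n)}\sigma$ lies in the finite set $\Sigma\cap[r_0,\lambda_\beta r_0)$. Two of these numbers coincide. Hence $\lambda_\alpha^a=\lambda_\beta^b$ for some $a,b\ge1$. By (7),
$$\alpha^{an}(K_{r_0})=K_{\lambda_\alpha^{an}r_0}=\beta^{bn}(K_{r_0})\qquad(n\ge0).$$
This proves D(b). ∎

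## 6. Inner automorphisms

**Proof of D(d).** An element pointing to $\xi$ lies in $N$ by Lemma 2(3). Conversely, an element of $N$ of scale greater than 1 is not periodic. By Lemma 2(2) and 2(1), it points to $\xi$ and $N$ is open. ∎

**Proof of D(c).** The last assertion follows from Lemma 2(1). Let $g\in G$ point to $\xi$. By Lemma 3(3), $s(h)>1$, so $h$ also points to $\xi$. If $N$ is not open, apply D(b).

Suppose $N$ is open. By Lemma 3(4) and (F3), there is a compact open $W\le N$ with $h^{-1}Wh\le W$. The groups $W_j=h^jWh^{-j}$ increase with $j$, and
$$H=\Big(\bigcup_jW_j\Big)\langle h\rangle$$
is an open subgroup of $N$. We show that it has finite index. Put $z_n=h^{-n}o$ and
$$M=\{l\in N:\sup_{k\in\mathbb Z}|h^{-k}lh^k|<\infty\}.$$
This is a subgroup containing $h$.

*Claim 1: $N=HM$.* (Compare the Levi decomposition in [BW1].) Let $f\in N$ and $q_n=h^{-n}fh^n$ for $n\ge0$. Then $d(q_n^{\pm1}o,z_n)\le|f|+|z_n|$, so
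$$(q_n^{\pm1}o\,|\,z_n)\ge\tfrac12(|q_n|-|f|).$$
If $|q_n|$ were unbounded, Lemma 1(3) and (V) would make $\xi$ a cluster point of $(z_n)$. So $(q_n)$ lies in a compact subset of $N$. Its set of cluster points is nonempty, compact and invariant under conjugation by $h^{\pm1}$, and therefore lies in $M$. Since $W$ is open, $q_n\in WM$ for some $n$. Hence $f\in h^nWMh^{-n}\subseteq HM$.

*Claim 2: $M\subseteq\langle h\rangle C$ for a compact set $C\subseteq N$.* Take $A$ from Lemma 3(1), and then $B,R$ from (V′). Let $l\in M$. Since $d(h^klo,h^ko)=|l|$, the point $h^klo$ lies in $B$ for large positive $k$ and outside $B$ for large negative $k$. After replacing $l$ by some $h^kl$, we may assume that $lo\in B\setminus hB$.

The distance $d(lz_n,z_n)$ is bounded, so both $z_n$ and $lz_n$ lie outside $A$ for large $n$. If $l^{-1}o\in B$, identity (1) gives
$$|l|=(lo\,|\,lz_n)+(l^{-1}o\,|\,z_n)<2R.$$
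Otherwise both $l^{\pm1}o$ lie outside the neighbourhood $B\cap hB$ of $\xi$, and Lemma 1(3) bounds $|l|$ uniformly. The claim follows from (2).

Thus $N=HC$, and $H$ has finite index. Since $g\in N$, we can write $g^a=wh^b$ with $a\ge1$, $b\in\mathbb Z$ and $w\in W_j$ for some $j$. For $i\ge j+|b|$ we have $g^aW_ig^{-a}=W_{i+b}$. Since $s(g^a)>1$, this forces $b>0$. Therefore $g^{an}W_ig^{-an}=h^{bn}W_ih^{-bn}$ for all $n\ge0$. ∎

## 7. Proofs of Theorems C and A

For hyperbolic $X$, take $\overline X=X\cup\partial X$. There is a constant $\kappa$ such that the extended Gromov product satisfies
$$(x|z)\ge\min\{(x|y),(y|z)\}-\kappa$$
on $\overline X$. This gives (V) at every boundary point.

**Proof of C(1).** Every boundary point is admissible. Let $s(\alpha)>1$ and let $U$ be tidy. Any two elements $k,l\in U_{++}$ lie in a common compact subgroup, so (3) gives
$$(ko\,|\,lo)\ge\tfrac12\min\{|k|,|l|\}-\kappa.$$
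By (F2) and metric properness, there are $u_n\in U_{++}$ with $|u_n|\to\infty$. The inequality shows that $u_no$ converges to some $\xi\in\partial X$. It also shows that $ku_no\to\xi$ for every $k\in U_{++}$. Thus $\alpha$ points to $\xi$.

By Section 4, $\Xi$ is well defined. Properties A(1) and A(2) are D(a) and D(b).

If the fibre of $\Xi|_{\partial G}$ over $\xi$ has more than one element, then no element is axial for $\xi$, by D(c). In particular no loxodromic element fixes $\xi$. Now apply D(d) and (F3). ∎

**Proof of C(2).** Let $\xi$ be the attracting point of $h$, so that $h$ is axial for $\xi$. It suffices to show that $\xi$ is admissible. The first assertion then follows from D(a) and D(c), and the second from D(a), D(b) and Lemma 3(4).

In the WPD case we check (P). The orbit of $h$ is a quasi-geodesic. So there is a constant $c$ with the following property: for each $y=h^no$ with $n\ge0$, some open neighbourhood $A$ of $\xi$ satisfies $(y|x)\ge|y|-c$ for all $x\in X\cap A$.

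Suppose $|g|\le r$ and $gA\cap A\ne\emptyset$. Choose $x\in X\cap A$ with $gx\in A$. Then
$$(y|gy)\ge\min\{(y|gx),(gx|gy)\}-\kappa\ge|y|-c-r-\kappa.$$
Hence $d(y,gy)\le3r+2c+2\kappa$. Choosing $n$ from the WPD condition with $\varepsilon=3r+2c+2\kappa$ proves (P).

In the CAT(0) case, use the visual compactification. Only (V) needs proof. By [Ba, Lemmas III.3.1 and III.3.3], every $\eta\in\partial X\setminus\{\xi\}$ is joined to $\xi$ by a geodesic bounding no flat half-plane, and all geodesics between sufficiently small neighbourhoods of $\xi$ and $\eta$ meet a fixed ball. Since $(x|y)\le d(o,[x,y])$, the products $(x_i|y_i)$ are bounded whenever $x_i\to\xi$ and $y_i\to\eta$. Compactness of $\overline X$ now gives (V). ∎

**Proof of Theorem A.** Applying C(1) to $X=\Gamma$ gives the map $\Xi$ and parts 1 and 2. An element of $G$ of scale greater than 1 is loxodromic [BMW, §5], and it points to its attracting point by D(c). So $\Xi$ extends Bywaters's map. Note that D(a) and D(c) also recover his theorem in full.

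Let $G$ be unimodular, with Haar measure $\nu$. Let $\alpha$ point to $\xi$, with tidy subgroup $U$. To prove injectivity, it suffices by part 2 to show that $G_\xi$ is not open. Suppose instead that it contains a compact open subgroup $W$ of $G$.

Let $(x_n)$ be a geodesic ray of vertices converging to $\xi$. By the lemma in [BMW, §5.2], there is a constant $k$ such that every non-loxodromic isometry fixing $\xi$ moves $x_n$ by at most $k$ for all large $n$. So each element of $U_{++}W$ lies, for all large $n$, in
$$Q_n=\{g\in G:d(x_n,gx_n)\le2k\}.$$
These compact sets are conjugate by vertex-transitivity, so they have equal measure. Fatou's lemma gives $\nu(\alpha^j(U_+)W)\le\nu(Q_0)$ for every $j$. This contradicts (F2). Thus $\Xi$ is injective, and distinct directions are at distance 2.

Finally, give $\operatorname{Aut}(G)$ the discrete topology and form $\widehat G=G\rtimes\operatorname{Aut}(G)$. By (F3), $\partial\widehat G$ is isometric to $\partial\operatorname{Aut}(G)$, and a flat subgroup of $\operatorname{Aut}(G)$ is flat of the same rank in $\widehat G$. A t.d.l.c. group with discrete space of directions has flat rank at most 1 [BMW, Theorem 3]. Applying this to $\widehat G$ completes the proof. ∎

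## 8. Examples: proof of Theorem B

Fix a prime $p$. Both examples are fundamental groups of finite graphs of groups with one vertex, a compact vertex group $L$, and open edge groups. Such a group is t.d.l.c., with $L$ open [CH, §8.B]. It is hyperbolic, because its Bass–Serre tree is a Cayley–Abels graph.

We use Möller's formula [Mö, Theorem 7.7]:
$$s(\alpha)=\lim_{n\to\infty}[\alpha^n(L):\alpha^n(L)\cap L]^{1/n}.$$

### A direction that is not inner

Let $L=\mathbb Z_p^2$ and $a=\operatorname{diag}(p^{-1},p)$. Define
$$G=\langle L,t,b\mid txt^{-1}=ax\ \ (x\in L\cap a^{-1}L),\quad bxb^{-1}=x\ \ (x\in L)\rangle.$$
Both $L\cap a^{-1}L$ and its image under $a$ have index $p$ in $L$, so $G$ is unimodular.

Let $\phi$ be the automorphism that fixes $b$ and each element of $L$, and sends $t$ to $tb$. Put $\alpha(g)=t\phi(g)t^{-1}$. Then
$$\alpha^n(L)=w_nLw_n^{-1},\qquad w_n=t\,(tb)\,(tb^2)\cdots(tb^{n-1}).$$
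Consider the homomorphism $G\to\mathbb Q_p^2\rtimes\langle a\rangle$ that includes $L$ and sends $t\mapsto a$ and $b\mapsto1$. It maps $\alpha^n(L)$ onto $a^nL$, so $[\alpha^n(L):\alpha^n(L)\cap L]\ge p^n$. For $n=1$ the index equals $p$. Hence $s(\alpha)=p$ and $L$ is tidy.

Let $o$ be the vertex of the tree corresponding to the coset $L$. The vertices $w_no$ lie on a geodesic ray whose edge labels spell the positive word $t(tb)(tb^2)\cdots$. Each element of $L_{++}$ fixes $w_no$ for all large $n$. So $\alpha$ points to the end $\xi$ of this ray.

The group $G$ preserves edge labels, so the label of any axis is periodic. The word above is not eventually periodic. Thus $\xi$ is not the attracting point of an element of $G$, and A(1) proves B(1). ∎

### Large flat rank

Let $L=\mathbb Z_p^\ell$. Let $H=\mathbb Q_p^\ell\rtimes\langle t\rangle$, where $txt^{-1}=px$. This is an ascending HNN extension of $L$.

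Let $a_i$ be the diagonal matrix multiplying the $i$th coordinate by $p$. Take letters $T=\{b_1,c_1,\dots,b_\ell,c_\ell\}$, and put $a_f=a_i$ for $f\in\{b_i,c_i\}$. For a family $\mathbf L=(L_f)_{f\in T}$ of compact open subgroups of $\mathbb Q_p^\ell$, define the multiple HNN extension
$$G(\mathbf L)=\langle H,T\mid fxf^{-1}=a_fx\quad(f\in T,\ x\in L_f)\rangle.$$
It contains $H$ as an open subgroup.

Let $G$ be the group obtained when every $L_f$ equals $L$. It is the fundamental group of a graph of groups with vertex group $L$ and $2\ell+1$ loops. So it is hyperbolic. It maps continuously onto the discrete free group of rank $2\ell+1$, so it is non-amenable.

**Claim.** *Each $a_j$ extends to an automorphism $\alpha_j$ of $G$.*

We use slide moves (see [Fo]), written as changes of generators. In any $G(\mathbf L)$, fix $f\in T$ and choose $g\in\{b_j,c_j\}\setminus\{f\}$. For large $k$, the element $w=t^{-k}gt^k$ satisfies
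$$wxw^{-1}=a_jx\qquad(x\in L_f+a_fL_f).$$
This follows from relations not involving $f$. Replace the generator $f$ by $f'=wfw^{-1}$. Since $a_j$ and $a_f$ commute, the relations for $f$ become
$$f'yf'^{-1}=a_fy\qquad(y\in a_jL_f).$$
So replacing $L_f$ by $a_jL_f$ changes the group by an isomorphism that is the identity on $H$. Doing this for each $f$ in turn gives an isomorphism $G(a_j\mathbf L)\to G(\mathbf L)$ that is the identity on $H$.

On the other hand, the automorphism $x\mapsto a_jx$, $t\mapsto t$ of $H$ extends to an isomorphism $G(\mathbf L)\to G(a_j\mathbf L)$ preserving the letters. Let $\alpha_j$ be the composite. It is bicontinuous because $H$ is open. This proves the claim.

The group $\langle\alpha_1,\dots,\alpha_\ell\rangle$ acts on the open subgroup $\mathbb Q_p^\ell$ through the diagonal group $\langle a_1,\dots,a_\ell\rangle\cong\mathbb Z^\ell$. By Möller's formula, $L$ is tidy for each of its elements. An element stabilises $L$ exactly when its diagonal matrix is trivial. So this group is flat of rank $\ell$.

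Finally, computing indices of diagonal lattices in the definition of $\delta$ gives
$$\delta(\alpha_1^{-k}\alpha_2^{-1},\ \alpha_1^{-1})=\frac{2}{k+1}\qquad(k\ge1).$$
These distances are positive and tend to 0. Hence the space of directions of $\operatorname{Aut}(G)$ is not discrete, proving B(2). ∎
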